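\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Cohomology of general bundles]{Cohomology of Schur functors\\ and of general principal bundles on a curve}
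\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every complex curve of genus $g\geq 1$, all Schur functors of a general vector bundle of any rank and degree are non-special, and that they are globally generated exactly when their slope exceeds $g$. More generally we prove this, up to a general twist, for every irreducible representation of a connected reductive group and for principal bundles of every topological type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper extends a theorem of Hirschowitz (\cite{hirschowitz}), on the cohomology of general vector bundles on a curve, to arbitrary irreducible representations of reductive groups.

A vector bundle $F$ on a smooth projective curve $C$ of genus $g$ is \emph{non-special} if one of $H^0(C,F)$ and $H^1(C,F)$ vanishes, so that both dimensions are given by Riemann--Roch. Hirschowitz proved that the tensor product of two general bundles is non-special (\cite[4.6]{hirschowitz}, see also \cite[Theorem 1.2]{russo-teixidor}), and this has become a basic tool in the study of subbundles and extensions (\cite{russo-teixidor, choe-hitching-secant}). Choe and Hitching gave a variant for the tensor square of a single general bundle, for use with symplectic and orthogonal bundles (\cite{choe-hitching}). Symmetric powers of bundles of rank two were studied in \cite{accmt}, where they control the existence of Ulrich line bundles on ruled surfaces.

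These are instances of one question. Let $G$ be a connected reductive group, $V$ an irreducible representation and $P$ a general principal $G$-bundle. Is a general twist of the associated vector bundle $V_P$ non-special? For $g=1$ this follows from semi-stability (\cite{atiyah}). For $g\geq 2$ semi-stability is not enough: Raynaud (\cite{raynaud}) showed that general twists of semi-stable bundles of rank at most two are non-special, but he also constructed on every such curve semi-stable bundles all of whose twists of degree zero are special. To our knowledge the question was open on an arbitrary curve, already for symmetric and exterior powers.

The difficulty comes from the topological type. A vector bundle whose degree is a multiple of its rank specializes to a sum of line bundles of equal degree, and this settles the matter. In other degrees the line bundles cannot have the same degree, and the discrepancy is amplified by Schur functors. Moreover the rank of $V_P$ is unbounded, while the number of moduli of $P$ is fixed.

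We answer the question for all curves of positive genus, and we also determine when the bundle is globally generated.

\begin{thm*}[Theorem \ref{thm.main}]
Let $C$ be a smooth projective complex curve of genus $g\geq 1$, $G$ a connected reductive group and $V$ an irreducible representation of $G$. Let $(P,M)$ be a general pair consisting of a principal $G$-bundle of any given topological type and a line bundle of any given degree.

Then $V_P\otimes M$ is non-special, and it is globally generated if and only if its slope is greater than $g$. If the connected center of $G$ acts non-trivially on $V$, the same holds for every fixed $M$ and general $P$.
\end{thm*}

For the general linear group this reads as follows.

\begin{cor*}[Corollary \ref{cor.schur}]
Let $\lambda$ be a partition of $k\geq 1$ with at most $r$ parts, and $E$ a general vector bundle of rank $r$ and degree $d$ on $C$. Then
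$$
h^0(C,\bb S_\lambda E)=\dim (\bb S_\lambda \bb C^r)\cdot \max\Big\{0,\ \frac{kd}{r}-g+1\Big\},
$$
and $\bb S_\lambda E$ is globally generated if and only if $kd>rg$.
\end{cor*}

For the proof we produce on $C$ a class of vector bundles that contains bundles of every rational slope, is closed under tensor operations, and whose members have non-special general twists. We obtain it by collapsing all handles of $C$ but one, and using local systems on the remaining handle with a fractional twist at a point. The collapsing map is only continuous, so there is no a priori reason for these bundles to behave as they do on an elliptic curve. The main point is that they do, provided that the handle is chosen by means of a short vector $v$ of the period lattice. Denote by $L_{v/n}$ the line bundle of order $n$ given by the point $v/n$ of the Jacobian.

\begin{thm*}[Theorem \ref{thm.key}]
Let $v\in H^1(C,\bb Z)$ be a non-zero class that is not a sum of two strictly shorter integral classes, for the norm given by the principal polarization. If $F$ is a vector bundle of rank $n$ with $F\otimes L_{v/n}\simeq F$, then $F\otimes M$ is non-special for a general line bundle $M$ of any degree.
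\end{thm*}

If this failed, the two cohomology sheaves of $F$ on the Jacobian would split $n$ times the theta class into two ample classes, and we show that this would split $v$ into two shorter lattice vectors.

Several ingredients are classical. The study of general twists through the determinant of cohomology on the Jacobian goes back to Raynaud (\cite{raynaud}). Bundles invariant under a torsion point were studied by Narasimhan and Ramanan (\cite{narasimhan-ramanan}). The construction of bundles of non-trivial topological type from local systems with central monodromy at a puncture is due to Narasimhan--Seshadri and Ramanathan (\cite{narasimhan-seshadri, ramanathan}), and the use of a pair of elements with central commutator is standard in genus one (\cite{bfm}). Indecomposable lattice vectors are familiar from Kneser's work on orthogonal decompositions (\cite{kneser}).

\subsection*{Description of contents}

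In Section \ref{section.2} we recall the description of line bundles on the Jacobian by Hermitian operators (\ref{sec.2.1}), and prove a positivity property of the cohomology sheaves of a vector bundle (\ref{sec.2.2}).

Section \ref{section.3} treats vector bundles that are invariant under a torsion point. We prove the second theorem above in \ref{sec.3.1}, together with a restriction on the divisors along which cohomology jumps. In \ref{sec.3.2} we construct the bundles to which it will be applied.

In Section \ref{section.4} we find, in every topological type, a principal bundle whose associated bundles all belong to this class (\ref{sec.4.1}). We deduce the main theorem in \ref{sec.4.2}, and give its consequences for Schur functors, theta divisors and flag bundles in \ref{sec.4.3}.

\subsection*{Notations and conventions}

We work over $\bb C$, and identify algebraic and holomorphic bundles on projective varieties. Throughout, $C$ is a smooth connected projective curve of genus $g\geq 1$, with canonical bundle $K_C$ and a fixed point $p$. We write $J=\Pic^0(C)$, and $\mu(F)$ for the slope of a vector bundle $F$.

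If $G$ is a connected reductive group, the stack of principal $G$-bundles on $C$ is smooth, and its connected components $\Bun_G^\delta$ are indexed by the topological type $\delta\in\pi_1(G)$ (\cite{ramanathan, hoffmann}). In particular each $\Bun_G^\delta$ is irreducible. A property holds for a \emph{general} point of an irreducible stack if it holds on a non-empty open substack, and for a \emph{very general} point if it holds on a countable intersection of these.

\section{The Jacobian and the cohomology of twists}\label{section.2}

Here we attach two Hermitian operators to a vector bundle on $C$. They will detect whether its general twist is special.

\subsection{Line bundles and Hermitian operators}\label{sec.2.1}

Our reference for the following material is \cite[Chapters 2--4 and 11]{birkenhake-lange}.

Set $\Lambda=H^1(C,\bb Z)$ and $W=H^1(C,\bb R)$. For $u\in W$ let $L_u$ be the line bundle associated with the unitary character $\exp(2\pi i u)$ of $\pi_1(C)$. The map $u\mapsto L_u$ identifies $W/\Lambda$ with $J$ as a real Lie group, and this gives $W$ a complex structure. We denote by $\tau_u\colon J\to J$ the translation by $L_u$.

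The first Chern class of a line bundle $A$ on $J$ corresponds to a Hermitian form $H_A$ on $W$ whose imaginary part is integral on $\Lambda$. The form $H$ of a theta divisor $\Theta$ is positive definite, and $\im H$ is unimodular on $\Lambda$. We put $\|u\|^2=H(u,u)$.

\begin{notation}
For a line bundle $A$ on $J$, let $T(A)$ be the self-adjoint operator on $(W,H)$ defined by $H_A(x,y)=H(T(A)x,y)$. For a divisor $D$ we write $T(D)=T(\mc O_J(D))$.
\end{notation}

The operator $T(A)$ is additive in $A$ and constant in connected families, and $T(\Theta)=\id$. If $D$ is effective then $T(D)\geq 0$, and in this case $T(D)=0$ only if $D=0$.

\begin{lemma}\label{lem.integral}
If $\tau_u^*A\simeq A$, then $T(A)u\in\Lambda$.
\end{lemma}

\begin{proof}
By the Appell--Humbert theorem, the hypothesis is equivalent to $\im H_A(u,\Lambda)\subseteq \bb Z$. This says that $\im H(T(A)u,\Lambda)\subseteq\bb Z$, and $\im H$ is unimodular on $\Lambda$.
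\end{proof}

\subsection{Cohomology sheaves}\label{sec.2.2}

Let $\mc P$ be the Poincar\'e bundle on $C\times J$ that is trivial on $\{p\}\times J$, and call $q_C$ and $q_J$ the two projections. For a vector bundle $F$ on $C$ we set
$$
\mc H^i(F)=R^iq_{J*}(q_C^*F\otimes\mc P),\qquad i=0,1.
$$
The rank of $\mc H^i(F)$ is $h^i(F\otimes L)$ for general $L\in J$, and $\mc H^0(F)$ is torsion-free. The formation of $\mc H^1(F)$ commutes with base change, so that
\begin{equation}\label{eq.support}
\Supp\mc H^1(F)=\{L\in J\mid h^1(F\otimes L)>0\}.
\end{equation}

We will use two standard facts about a line bundle $N$ on $C$ (see \cite[Chapter VII, Sections 2 and 4]{acgh}):
\begin{itemize}
\item $c_1(\mc H^1(N))-c_1(\mc H^0(N))$ is the class of $\Theta$ in $H^2(J,\bb Z)$;
\item if $\deg N\geq 2g-1$, then $\mc H^0(N)$ is a vector bundle with ample dual.
\end{itemize}

\begin{definition}
For a vector bundle $F$ of rank $n\geq 1$ we define
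$$
S_F=-\frac1n\, T(\det\mc H^0(F)),\qquad T_F=\frac1n\, T(\det\mc H^1(F)).
$$
\end{definition}

\begin{prop}\label{prop.positive}
These operators have the following properties.
\begin{enumerate}
\item $S_F+T_F=\id$.
\item If $\mc H^0(F)\neq 0$, then $S_F$ is positive definite.
\item $T_F\geq 0$, and if $\mc H^1(F)$ has positive rank, then $T_F$ is positive definite.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a filtration of $F$ whose successive quotients are line bundles. The class $c_1(\mc H^1)-c_1(\mc H^0)$ is additive in short exact sequences, so (1) follows from the case of rank one.

Let us prove (2). For $m\gg0$ the same filtration exhibits $\mc W=\mc H^0(F(mp))$ as an iterated extension of vector bundles with ample duals, so $\mc W^\vee$ is ample. Let $h\geq 1$ be the rank of $\mc H^0(F)$, and set $A=(\det\mc H^0(F))^{-1}$. The inclusion $\mc H^0(F)\subseteq\mc W$ gives a non-zero map $A^{-1}\to\bigwedge^h\mc W$ on the locus where $\mc H^0(F)$ is locally free. The complement of this locus has codimension at least two, so the map extends to $J$.

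The bundle $\bigwedge^h\mc W^\vee$ is ample, hence $\Sym^l(\bigwedge^h\mc W^\vee)(-\Theta)$ is globally generated for some $l\geq1$. It has a non-zero map to $A^{\otimes l}(-\Theta)$, which therefore has a non-zero section. Thus $l\,T(A)-\id\geq0$, and $S_F=T(A)/n$ is positive definite.

For (3), let $D$ be the divisorial part of the torsion subsheaf of $\mc H^1(F)$, counted with multiplicities. It is an effective divisor, and
$$
\det\mc H^1(F)\simeq \big(\det(\mc H^1(F)^\vee)\big)^{-1}\otimes\mc O_J(D).
$$
By relative duality
$$
\mc H^1(F)^\vee\simeq q_{J*}\big(q_C^*(F^\vee\otimes K_C)\otimes\mc P^\vee\big)\simeq(-1)^*\mc H^0(F^\vee\otimes K_C).
$$
Since $(-1)^*$ acts trivially on $H^2(J,\bb Z)$, we obtain
$$
T_F=S_{F^\vee\otimes K_C}+\frac1n\, T(D).
$$
The last term is positive semi-definite. The first one is zero if $\mc H^1(F)$ has rank zero, and positive definite otherwise, by (2).
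\end{proof}

\section{Vector bundles invariant under a torsion point}\label{section.3}

In this section we combine the positivity of $S_F$ and $T_F$ with the integrality that comes from a symmetry of $F$. We then construct bundles of arbitrary rational slope that have the required symmetry.

\subsection{Indecomposable periods}\label{sec.3.1}

\begin{definition}
A non-zero vector $v\in\Lambda$ is \emph{indecomposable} if it cannot be written as $v=w+w'$ with $w,w'\in\Lambda$, $\|w\|<\|v\|$ and $\|w'\|<\|v\|$.
\end{definition}

For example, a shortest non-zero vector is indecomposable.

\begin{lemma}\label{lem.span}
Indecomposable vectors are primitive, and they generate $\Lambda$.
\end{lemma}

\begin{proof}
If $v=kw\neq0$ with $w\in\Lambda$ and $k\geq2$, then $v=w+(k-1)w$ is a sum of two shorter vectors. The second statement follows by induction on the norm, since only finitely many lattice vectors have norm below a given bound.
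\end{proof}

\begin{thm}\label{thm.key}
Let $v\in\Lambda$ be indecomposable, and let $F$ be a vector bundle of rank $n$ such that $F\otimes L_{v/n}\simeq F$. Then:
\begin{enumerate}
\item for every $d\in\bb Z$, the bundle $F\otimes M$ is non-special for general $M\in\Pic^d(C)$;
\item if $\chi(F)>0$, then $\Supp\mc H^1(F)\neq J$, and every prime divisor $D$ of $J$ contained in $\Supp\mc H^1(F)$ satisfies $T(D)v=0$.
\end{enumerate}
\end{thm}

Both parts will follow from the next lemma.

\begin{lemma}\label{lem.key}
In the situation of the theorem, if $\mc H^0(F)\neq0$, then $T_Fv=0$.
\end{lemma}

\begin{proof}
The line bundles $(\id\times\tau_{v/n})^*\mc P$ and $\mc P\otimes q_C^*L_{v/n}$ agree on the fibers of $q_J$ and are trivial on $\{p\}\times J$, so they are isomorphic. Consequently
$$
\tau_{v/n}^*\mc H^1(F)\simeq\mc H^1(F\otimes L_{v/n})\simeq\mc H^1(F).
$$
Taking determinants and applying Lemma \ref{lem.integral}, we find that
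$$
w=T_Fv=T(\det\mc H^1(F))(v/n)
$$
belongs to $\Lambda$.

By Proposition \ref{prop.positive} we have $T_F\geq0$ and $\id-T_F=S_F>0$. Hence the eigenvalues $t_1,\dots,t_g$ of $T_F$ lie in $[0,1)$. Let $v_1,\dots,v_g$ be the coordinates of $v$ in an orthonormal basis of eigenvectors, and suppose that $w\neq0$, so that $t_jv_j\neq0$ for some $j$. Then
$$
\|w\|^2=\sum_j t_j^2|v_j|^2<\|v\|^2
\qquad\text{and}\qquad
\|v-w\|^2=\sum_j(1-t_j)^2|v_j|^2<\|v\|^2.
$$
Since $v=w+(v-w)$, this contradicts the indecomposability of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.key}]
The hypothesis on $F$ is preserved by tensoring with a line bundle, so in (1) we can assume that $d=0$. If $\mc H^0(F)=0$, then $h^0(F\otimes M)=0$ for general $M\in J$. Otherwise Lemma \ref{lem.key} shows that $T_F$ is not positive definite. By Proposition \ref{prop.positive} the sheaf $\mc H^1(F)$ then has rank zero, that is, $h^1(F\otimes M)=0$ for general $M\in J$.

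If $\chi(F)>0$ we are in the second case. So $\mc H^1(F)$ is a torsion sheaf and $T_Fv=0$. We have $nT_F=\sum_D m_DT(D)$, where $D$ runs over the prime divisors contained in the support and all $m_D$ are positive. Therefore $\sum_D m_DH(T(D)v,v)=0$. Each $T(D)$ is positive semi-definite, so $T(D)v=0$ for all $D$.
\end{proof}

\begin{example}
Let $\pi\colon C_n\to C$ be the cyclic \'etale cover of degree $n$ defined by $L_{v/n}$, with $v$ indecomposable. By the projection formula, the theorem applies to $\pi_*N$ for \emph{every} line bundle $N$ on $C_n$. In particular no translate of $\pi^*J$ is contained in the theta divisor of $C_n$, and this holds for all the curves of the tower $\{C_n\}_{n\geq1}$.
\end{example}

\subsection{Local systems on one handle}\label{sec.3.2}

Fix an indecomposable $v\in\Lambda$, and a local coordinate $t$ centered at $p$. The fundamental group of $C^\circ=C\setminus\{p\}$ is freely generated by loops $a_1,b_1,\dots,a_g,b_g$ such that $\prod_j[a_j,b_j]$ is a simple loop around $p$. The mapping class group surjects onto $\mathrm{Sp}_{2g}(\bb Z)$, which acts transitively on primitive vectors. So by Lemma \ref{lem.span} we can choose the generators in such a way that $v(a_1)=1$, and $v$ vanishes on all the others.

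Let $\bb U$ be a local system of rank $r$ on $C^\circ$ and $\mu\in\bb Q$. Assume that its local monodromy is the scalar $e^{2\pi i\mu}$, meaning that a multi-valued horizontal section $s$ near $p$ is multiplied by $e^{2\pi i\mu}$ after one positive turn. The sections $t^{-\mu}s$ are then single-valued.

\begin{definition}
We denote by $E(\bb U,\mu)$ the vector bundle on $C$ that extends $\bb U\otimes\mc O_{C^\circ}$ and is generated near $p$ by the sections $t^{-\mu}s$.
\end{definition}

This construction commutes with direct sums, and
\begin{equation}\label{eq.tensor}
E(\bb U,\mu)\otimes E(\bb U',\mu')\simeq E(\bb U\otimes\bb U',\mu+\mu').
\end{equation}
The loop around $p$ is a product of commutators, so $\det\bb U$ extends to $C$ and $r\mu\in\bb Z$. The determinant of $E(\bb U,\mu)$ is the tensor product of a flat line bundle with $\mc O_C(r\mu\, p)$, hence $E(\bb U,\mu)$ has slope $\mu$.

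\begin{rmk}
If $m\mu\in\bb Z$, then $\bb U$ is a local system on the $m$-th root stack of $C$ at $p$, and $E(\bb U,\mu)$ is obtained by twisting it with the fractional divisor $\mu p$ and descending to $C$. See \cite{borne} for the dictionary between root stacks and parabolic bundles.
\end{rmk}

\begin{prop}\label{prop.handle}
In the situation above, assume that $\bb U$ is unitary, and that its monodromy along $a_j$ and $b_j$ is trivial for $j\geq2$. Let $n$ be the denominator of $\mu$ in lowest terms. Then $E(\bb U,\mu)$ is a direct sum of vector bundles $F$ of rank $n$ and slope $\mu$ such that $F\otimes L_{v/n}\simeq F$.
\end{prop}

\begin{proof}
A unitary local system is a direct sum of irreducible ones, and the summands satisfy the same hypotheses. So we can assume that $\bb U$ is irreducible. Its monodromies $x$ and $y$ along $a_1$ and $b_1$ satisfy $xy=\zeta yx$, where $\zeta=e^{\pm2\pi i\mu}$ is a primitive $n$-th root of unity.

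The operator $y^n$ commutes with $x$ and $y$, so it is a scalar. If $e$ is an eigenvector of $x$, then $e,ye,\dots,y^{n-1}e$ are eigenvectors of $x$ with distinct eigenvalues, and their span is stable under $x$ and $y$. Hence $\bb U$ has rank $n$.

Conjugation by a suitable power of $y$ takes the pair $(x,y)$ to $(e^{2\pi i/n}x,y)$. By our choice of generators, this says that $\bb U$ is isomorphic to its tensor product with the character $\exp(2\pi i v/n)$. Now (\ref{eq.tensor}) gives $E(\bb U,\mu)\otimes L_{v/n}\simeq E(\bb U,\mu)$.
\end{proof}

\section{Cohomology of general principal bundles}\label{section.4}

From now on $G$ is a connected reductive group, with connected center $Z$. If $P$ is a principal $G$-bundle and $V$ a representation of $G$, we write $V_P$ for the associated vector bundle. Its slope depends only on $V$ and on the topological type of $P$.

\subsection{A bundle of every topological type}\label{sec.4.1}

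We first show that a single principal bundle takes care of all irreducible representations.

\begin{prop}\label{prop.principal}
Let $\delta\in\pi_1(G)$, and let $v\in\Lambda$ be indecomposable. There is a principal $G$-bundle $P_v$ of type $\delta$ with the following property. For every irreducible representation $V$ there is an integer $n\geq1$ such that $V_{P_v}$ is a direct sum of vector bundles $F$ of rank $n$, all of the same slope, with $F\otimes L_{v/n}\simeq F$.
\end{prop}

\begin{proof}
Let $\mathfrak z$ be the Lie algebra of $Z$, let $G^{sc}$ be the simply connected cover of the derived group of $G$, and write $h\mapsto\bar h$ for the homomorphism $G^{sc}\to G$. The universal cover of $G$ is
$$
\widetilde G=\mathfrak z\times G^{sc}\to G,\qquad(\xi,h)\mapsto\exp(2\pi i\xi)\,\bar h,
$$
and its kernel is the central subgroup $\pi_1(G)$. Take an element $(-\xi,z)$ of this kernel. Then $z$ lies in the finite center of $G^{sc}$, and $\bar z=\exp(2\pi i\xi)$.

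A maximal compact subgroup $K\subseteq G^{sc}$ contains $z$. By Got\^o's theorem (\cite{goto}), every element of a compact connected semi-simple Lie group is a commutator. Choose $x,y\in K$ with $[x,y]=z$, and let $Q$ be the flat $G^{sc}$-bundle on $C^\circ$ with monodromy $x$ along $a_1$, $y$ along $b_1$, and trivial along the other generators of \ref{sec.3.2}. Exchanging $x$ and $y$ if necessary, a multi-valued horizontal section $s$ of $Q$ near $p$ becomes $sz$ after one positive turn.

Let $\bar s$ be the image of $s$ in the $G$-bundle induced by $Q$. The section $\bar s\cdot\exp(-\xi\log t)$ is single-valued on a punctured disc around $p$. We use it to glue this $G$-bundle to the trivial one on the disc, and call the result $P_v$.

The topological type of $P_v$ is the obstruction in $H^2(C,\pi_1(G))\simeq\pi_1(G)$ to lifting it to $\widetilde G$. On $C^\circ$ a lift is induced by $Q$. In this lift, the section that trivializes $P_v$ near $p$ is the image of the multi-valued section $s\cdot(-\xi\log t/2\pi i,1)$, which is multiplied by $(-\xi,z)$ after one turn. Hence the type of $P_v$ is $(-\xi,z)$, up to a sign that depends only on conventions. Since $(-\xi,z)$ was arbitrary, we can arrange for the type to be $\delta$.

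Now let $V$ be irreducible. By Schur's lemma $\xi$ acts on $V$ by a scalar $\mu$, and then $z$ acts by $e^{2\pi i\mu}$. As $z$ has finite order, $\mu$ is rational. By construction $V_{P_v}=E(\bb V,\mu)$, where $\bb V$ is the local system associated with $Q$ and $V$. It is unitary because $x,y\in K$, so Proposition \ref{prop.handle} applies.
\end{proof}

\subsection{Results}\label{sec.4.2}

\begin{thm}\label{thm.main}
Let $V$ be an irreducible representation of $G$, and fix $\delta\in\pi_1(G)$ and $d\in\bb Z$. For a general point $(P,M)$ of $\Bun_G^\delta\times\Pic^d(C)$:
\begin{enumerate}
\item $V_P\otimes M$ is non-special;
\item $V_P\otimes M$ is globally generated if and only if $\mu(V_P\otimes M)>g$.
\end{enumerate}
If $Z$ acts non-trivially on $V$, then for every fixed $M\in\Pic^d(C)$ both statements hold for general $P\in\Bun_G^\delta$.
\end{thm}

One indecomposable vector is enough for the first statement. For the second one we need the following lemma, which uses a basis of them.

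\begin{lemma}\label{lem.codim}
Let $N$ be a line bundle such that $\chi(V_P\otimes N)>0$ for $P\in\Bun_G^\delta$. Then for general $P$ the closed subset
$$
\Sigma_P=\{L\in J\mid h^1(V_P\otimes N\otimes L)>0\}
$$
is empty or has codimension at least two in $J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.span} there is a real basis $\mathbf v$ of $W$ that consists of indecomposable vectors. Let $\mc B\subseteq\Bun_G^\delta$ be a quasi-compact open substack containing the bundles $P_v$ of Proposition \ref{prop.principal} for all $v\in\mathbf v$. It is smooth, irreducible and of finite type. By semi-continuity, the sets $\Sigma_P$ are the fibers of a closed subset $\Sigma\subseteq\mc B\times J$.

For $v\in\mathbf v$, the bundle $V_{P_v}\otimes N$ is a direct sum of bundles that satisfy the hypothesis of Theorem \ref{thm.key}. They have the same slope, so they all have positive Euler characteristic. By (\ref{eq.support}) and part (2) of that theorem, $\Sigma_{P_v}\neq J$, and $T(D)v=0$ for every prime divisor $D\subseteq\Sigma_{P_v}$. In particular $\Sigma\neq\mc B\times J$.

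Suppose that $\mc D$ is an irreducible component of $\Sigma$ of codimension one. With its reduced structure it is a Cartier divisor. The operator
$$
T=T\big(\mc O(\mc D)|_{\{P\}\times J}\big)
$$
is independent of $P\in\mc B$, since $\mc B$ is connected. For $v\in\mathbf v$, the divisor $\mc D$ restricts on $\{P_v\}\times J$ to an effective divisor supported in $\Sigma_{P_v}$, and so $Tv=0$. As $\mathbf v$ is a basis, $T=0$. An effective divisor on $J$ whose operator vanishes is zero, so $\mc D$ does not meet $\{P_v\}\times J$. Since $J$ is proper, $\mc D$ does not dominate $\mc B$.

Thus all components of $\Sigma$ that dominate $\mc B$ have codimension at least two, and the statement follows from the theorem on the dimension of the general fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The stack $\Bun_G^\delta\times\Pic^d(C)$ is irreducible and being non-special is an open condition, so for (1) we only need one example. Take an indecomposable $v$, and write $V_{P_v}=\bigoplus_jF_j$ as in Proposition \ref{prop.principal}. By Theorem \ref{thm.key}, for general $M$ all the $F_j\otimes M$ are non-special. They have the same Euler characteristic, so their direct sum is non-special as well.

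Let us prove (2), and write $\mu=\mu(V_P\otimes M)$. Assume first that $\mu\leq g$. By (1), for general $(P,M)$ we have $h^0(V_P\otimes M)\leq\dim V$, with equality only if $\mu=g$. If $V_P\otimes M$ were globally generated, equality would hold and the bundle would be trivial. This is impossible, since $g\neq0$.

Now assume that $\mu>g$, and consider the condition
\begin{equation}\label{eq.generated}
h^1(V_P\otimes M(-x))=0\quad\text{for all }x\in C.
\end{equation}
It is open because $C$ is proper, and it implies that $V_P\otimes M$ is globally generated. So again one example is enough. Fix a line bundle $N$ of degree $d-1$. Then $\chi(V_P\otimes N)>0$, and we can choose $P$ as in Lemma \ref{lem.codim}. The line bundles $M$ for which (\ref{eq.generated}) fails form the image of
$$
\Sigma_P\times C\to\Pic^d(C),\qquad(L,x)\mapsto N\otimes L(x).
$$
The source is empty or has dimension at most $g-1$, so this map is not surjective. This proves (2).

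Finally, suppose that $Z$ acts non-trivially on $V$. Choose a cocharacter $\bb G_m\to Z$ that acts on $V$ with weight $k\neq0$. Twisting $P$ by $L\in J$ through this cocharacter preserves its type, since $J$ is connected, and replaces $V_P$ with $V_P\otimes L^{\otimes k}$. Multiplication by $k$ is surjective on $J$. Hence, for a fixed $M$, every bundle $V_{P'}\otimes M'$ with $(P',M')\in\Bun_G^\delta\times\Pic^d(C)$ is isomorphic to $V_P\otimes M$ for some $P\in\Bun_G^\delta$. The open conditions used above are therefore non-empty on $\Bun_G^\delta\times\{M\}$.
\end{proof}

\begin{rmk}
For a very general $P\in\Bun_G^\delta$, the conclusions hold for all irreducible $V$ and all $d$, with $M$ general depending on $P$ and $V$. For non-speciality, $P_v$ is an explicit bundle with this property.
\end{rmk}

The next two examples show that the hypotheses are needed.

\begin{example}
On $\bb P^1$ the general bundle of rank $2$ and degree $-1$ is $\mc O\oplus\mc O(-1)$. Its symmetric square $\mc O\oplus\mc O(-1)\oplus\mc O(-2)$ is special.
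\end{example}

\begin{example}
If $Z$ acts trivially, one cannot always fix $M$. Take $G=\SL_2$, the adjoint representation $V$, and an odd theta characteristic $M$. Then $V_P\otimes M$ has a non-degenerate quadratic form with values in $K_C$, so the parity of $h^0(V_P\otimes M)$ is independent of $P$ (\cite{mumford}). For the trivial bundle this number is $3h^0(M)$, which is odd. Since $\chi(V_P\otimes M)=0$, the bundle $V_P\otimes M$ is special for every $P$.
\end{example}

\begin{rmk}
The proof shows that certain open substacks are non-empty, so Theorem \ref{thm.main} extends to every algebraically closed field of characteristic zero by the Lefschetz principle. The argument relies on the period lattice, and we make no claim in positive characteristic.
\end{rmk}

\subsection{Schur functors, theta divisors and flag bundles}\label{sec.4.3}

We conclude with three consequences of the theorem.

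\begin{cor}\label{cor.schur}
Let $\lambda$ be a partition of $k\geq1$ with at most $r$ parts, and $E$ a general vector bundle of rank $r$ and degree $d$ on $C$. Then
$$
h^0(C,\bb S_\lambda E)=\dim (\bb S_\lambda \bb C^r)\cdot \max\Big\{0,\ \frac{kd}{r}-g+1\Big\},
$$
and $\bb S_\lambda E$ is globally generated if and only if $kd>rg$. Moreover $E^{\otimes k}$ is non-special.
\end{cor}

\begin{proof}
The representation $\bb S_\lambda\bb C^r$ of $\GL_r$ is irreducible, the center acts on it with weight $k\neq0$, and $\bb S_\lambda E$ has slope $kd/r$. So Theorem \ref{thm.main} applies with $M=\mc O_C$. The bundle $E^{\otimes k}$ is a finite direct sum of such Schur functors, all of the same slope.
\end{proof}

\begin{cor}\label{cor.theta}
Let $V$ be an irreducible representation of $G$, let $\mu$ be the slope of $V_P$ for $P\in\Bun_G^\delta$, and let $n$ be the denominator of $\mu$. For general $P$ there is a vector bundle $F$ of rank $n$ such that
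$$
H^0(C,V_P\otimes F)=H^1(C,V_P\otimes F)=0.
$$
\end{cor}

\begin{proof}
Apply Theorem \ref{thm.main}, with $M=\mc O_C$, to the irreducible representation $V\otimes\bb C^n$ of $G\times\GL_n$ and to pairs $(P,F)$ with $\mu(F)=g-1-\mu$. The bundle $V_P\otimes F$ is non-special and has Euler characteristic zero.
\end{proof}

By Riemann--Roch, $n$ is the smallest possible rank for $F$. In the language of \cite{drezet-narasimhan}, the corollary says that the bundles $V_P$ do not all lie in the base locus of the generalized theta divisors of the lowest level.

\begin{cor}\label{cor.bott}
Let $R\subseteq G$ be a parabolic subgroup, $P\in\Bun_G^\delta$ a very general bundle, and $f\colon P/R\to C$ the corresponding flag bundle. Let $\mc U$ be the vector bundle on $P/R$ associated with an irreducible representation of $R$. Then for a general line bundle $M$ of any degree on $C$, at most one of the groups $H^i(P/R,\,\mc U\otimes f^*M)$ is non-zero.
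\end{cor}

\begin{proof}
By Bott's theorem (\cite{bott}), an irreducible homogeneous bundle on $G/R$ has at most one non-zero cohomology group, and this is an irreducible representation $V$ of $G$. Hence either all the direct images of $\mc U$ along $f$ vanish, or exactly one is non-zero, say in degree $j$, and it is isomorphic to $V_P$. In the first case there is no cohomology. In the second one the Leray spectral sequence gives
$$
H^i(P/R,\,\mc U\otimes f^*M)\simeq H^{i-j}(C,V_P\otimes M),
$$
and we conclude by Theorem \ref{thm.main}.
\end{proof}

\end{document}
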